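\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\newcommand{\N}{\mathbb N}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Int}{\mathsf{Int}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Trop}{\mathsf{Trop}}
\newcommand{\kiso}{\mathrm{iso}}
\newcommand{\ksim}{\mathrm{sim}}
\newcommand{\kbij}{\mathrm{bij}}
\newcommand{\kinj}{\mathrm{inj}}
\newcommand{\ksur}{\mathrm{sur}}

\title{Weighted Kleene allegories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The operations of Kleene allegories make sense for relations weighted in a commutative quantale, once intersection is read as the entrywise product. For Boolean weights the equational theory is known to be decidable. For other weights, edges cannot be reused or discarded freely, and the relevant sets of graphs are no longer recognisable.

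We prove that the theories of all commutative quantales and of all integral ones are decidable, provided the full relation does not occur under a transitive closure. The same algorithm decides whether two expressions denote the same set of graphs, and it extends to regular queries with connected recursion.

We then locate the limits of this result. Iterating the full relation makes each of these problems undecidable. The theory of contractive quantales is undecidable without the full relation, and the theory of the tropical semiring is undecidable without converse and identity as well.

In particular we settle a problem of Brunet and Pous: equality of the sets of graphs defined by two Petri automata is $\Pi^0_1$-complete, and it is decidable for automata that do not use the full relation.
\end{abstract}

\section{Introduction}

A binary relation is a square matrix of Booleans. Replace the Booleans by costs, likelihoods or provenance annotations, or more generally by the elements of a commutative quantale. The operations of the positive calculus of relations still make sense: sum ($+$), composition ($\cdot$), intersection ($\cap$), converse (${}^\circ$), transitive closure (${}^+$), and the constants $0$, $1$ and $\top$. Intersection becomes the entrywise product, and $\top$ is its unit. Some laws of relations survive this change and others do not. Consider the following ones.
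\begin{align}
 (a\cap b)\cdot(c\cap d) &\le (a\cdot c)\cap(b\cdot d) \label{eq:exch}\\
 a\cap b\cap c^\circ &\le a\cdot c\cdot b \label{eq:euler}\\
 ((1\cap a)\cdot(1\cap b))^+ &\le 1\cap (a^+\cdot b^+) \label{eq:loops}\\
 a\cap b &\le a \label{eq:weak}\\
 a &\le a\cap a \label{eq:contr}\\
 a\cap b &\le (a\cap a)+(b\cap b) \label{eq:convex}
\end{align}
The first three hold for all weights. Weakening~\eqref{eq:weak} holds exactly in the \emph{integral} quantales, and contraction~\eqref{eq:contr} in the \emph{contractive} ones. Law~\eqref{eq:convex} holds in the tropical semiring, which computes shortest paths, but it fails in some integral quantales.

Three parts of this picture have been studied.
\begin{itemize}
\item \emph{Boolean weights.} Here both weakening and contraction hold. Brunet and Pous~\cite{BP17} introduced Petri automata and proved that the fragment without converse, $1$ and $\top$ is \textsc{ExpSpace}-complete. Nakamura~\cite{Nak25} extended this to the whole signature.
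\item \emph{Expressions without transitive closure.} These are unions of conjunctive queries. Their containment over semirings was analysed by Green~\cite{Green11} and by Kostylev, Reutter and Salamon~\cite{KRS14}.
\item \emph{Sets of graphs.} Every expression denotes a set of graphs, and these are the sets that Petri automata define~\cite{BP17}. Whether one can decide if two such sets are equal was left open there, as was whether the problem is co-recursively enumerable \cite[Table~1 and Section~11]{BP17}.
\end{itemize}
We treat weights and transitive closure together. Call an expression \emph{star-connected} if $\top$ does not occur under a transitive closure. Our results are as follows.
\begin{enumerate}
\item For star-connected expressions, validity in all commutative quantales, validity in all integral ones, and inclusion of the denoted sets of graphs are decidable (Theorem~\ref{thm:main}). Arbitrary conjunctive operations may be added, as long as those that occur under a transitive closure are connected.
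\item For arbitrary expressions, these problems are $\Pi^0_1$-complete (Theorem~\ref{thm:top}). This answers both questions of Brunet and Pous.
\item The theory of contractive quantales is $\Pi^0_1$-complete without $\top$ (Theorem~\ref{thm:con}). The tropical theory is undecidable on the very fragment that Petri automata were designed to decide (Theorem~\ref{thm:trop}).
\end{enumerate}

\subsection*{Note}
We prove decidability only, and do not determine the complexity of the decidable problems. Nor do we classify all quantales; Table~\ref{tab} lists the cases that we settle.

\subsection{Graphs}
A Boolean inequation $e\le f$ is valid when every graph of $e$ receives a homomorphism from some graph of $f$~\cite{FS90,AB95,BP17}. With weights, one must count how often the homomorphism uses each edge. For arbitrary weights each edge must be used exactly once. Weakening allows an edge to be skipped, and contraction allows it to be used again. Law~\eqref{eq:euler}, for instance, expresses that a graph with three edges has an Eulerian trail.

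\subsection{Counting}
The Boolean algorithms rely on finite automata that read a graph along small sets of vertices. This cannot work here. The left-hand side of~\eqref{eq:loops} denotes the graphs with one vertex and equally many $a$-loops and $b$-loops, so a single vertex carries an unbounded amount of information. Such loops may be replaced by whole subgraphs that contain counting vertices of their own. Moreover, a homomorphism may fold unrelated parts of a graph of $f$ onto one vertex.

\subsection{Edge cuts}
We cut graphs along edges instead. For a star-connected expression, only a bounded amount of information crosses a bounded set of edges. Small edge cuts do not suffice to take a graph apart, since they leave vertices from which many branches hang. The effect of these branches turns out to be definable in Presburger arithmetic. The algorithm alternates the two arguments.

\medskip
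Sections~\ref{sec:exp} and~\ref{sec:graphs} introduce expressions and their graphs. Section~\ref{sec:cuts} deals with edge cuts and Section~\ref{sec:count} with branches. The algorithm is in Section~\ref{sec:compare} and the negative results are in Section~\ref{sec:undec}. Related work is discussed in Section~\ref{sec:related}.

\section{Expressions and weights}\label{sec:exp}

Graphs are finite, directed and edge-labelled, and are considered up to isomorphism. Loops and parallel edges are allowed. Connectivity and treewidth refer to the underlying undirected graph. A graph is \emph{pointed} if it comes with two \emph{terminals}, the input $\iota$ and the output $o$, which may coincide.

An \emph{operation} of arity $n$ is a pointed graph $\Gamma$ with $n$ edges, labelled $1,\dots,n$. Given a finite set $X$ of variables, \emph{expressions} are defined by
\[
 e,f ::= a \mid 0 \mid e+f \mid e^+ \mid \Gamma(e_1,\dots,e_n) \qquad (a\in X).
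\]
The signature of Kleene allegories consists of five operations. Composition is a path of two edges from $\iota$ to $o$. Intersection is a pair of parallel edges from $\iota$ to $o$. Converse is an edge from $o$ to $\iota$. The constant $1$ is a single vertex, and $\top$ consists of two distinct terminals and no edge. All our negative results hold over this signature.

\begin{defi}[Star-connected expression]
An expression is \emph{connected} if all its operations are connected graphs. It is \emph{star-connected} if $f$ is connected for each subexpression $f^+$. It is \emph{simple} if its only operations are $\cdot$ and $\cap$.
\end{defi}

A \emph{quantale} will always mean a complete lattice $Q$ with a commutative monoid structure, with unit $1_Q$, whose product distributes over arbitrary joins. We write $\Com$ for the class of all quantales. The class $\Int$ of \emph{integral} quantales is defined by the law $x\le 1_Q$, and the class $\Con$ of \emph{contractive} ones by $x\le xx$. The \emph{tropical} quantale $\Trop$ is $[0,\infty]$ with addition as product and the reverse of the usual order, so that joins are infima of costs.

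An \emph{interpretation} $\sigma$ over a set $D$ assigns to each variable a matrix $D\times D\to Q$. It extends to a map $\hat\sigma$ on expressions. The constant $0$ and the sum are computed entrywise. For an operation $\Gamma$ whose $i$th edge goes from $u_i$ to $v_i$, we set
\begin{equation}\label{eq:sem}
 \hat\sigma(\Gamma(e_1,\dots,e_n))(x,y)=\bigvee_{\varphi}\ \prod_{i=1}^n \hat\sigma(e_i)(\varphi u_i,\varphi v_i),
\end{equation}
where $\varphi$ ranges over the maps from the vertices of $\Gamma$ to $D$ with $\varphi\iota=x$ and $\varphi o=y$. Finally, $\hat\sigma(e^+)$ is the join of the positive powers of $\hat\sigma(e)$ under composition.

\begin{defi}[Validity]
For a class $\mathsf C$ of quantales, $\mathsf C\models e\le f$ means that $\hat\sigma(e)\le\hat\sigma(f)$ holds entrywise, for every interpretation in a member of $\mathsf C$.
\end{defi}

Since $e\le f$ amounts to $e+f=f$, all our results hold for equations as well.

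\section{Graphs}\label{sec:graphs}

Let $S$ be a graph, and let $\theta$ assign a pointed graph to each of its edges. The graph $S[\theta]$ is obtained by replacing each edge $\varepsilon$ by $\theta(\varepsilon)$, whose input is merged with the source of $\varepsilon$ and whose output is merged with its target. In this way operations act on pointed graphs.

\begin{defi}[Graphs of an expression]
The set $\G(a)$ contains one graph, an $a$-edge from the input to a distinct output. Further,
\begin{align*}
 \G(0)&=\emptyset, & \G(\Gamma(e_1,\dots,e_n))&=\{\Gamma[G_1,\dots,G_n] : G_i\in\G(e_i)\},\\
 \G(e+f)&=\G(e)\cup\G(f), & \G(e^+)&=\{G_1\cdot\ldots\cdot G_n : n\ge1,\ G_i\in\G(e)\}.
\end{align*}
\end{defi}

The graphs of a connected expression are connected. For a pointed graph $G$ labelled in $X$, define $\hat\sigma(G)$ as in~\eqref{eq:sem}, with one factor $\sigma(a)(\varphi u,\varphi v)$ for each $a$-edge from $u$ to $v$.

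\begin{lem}\label{lem:value}
We have $\hat\sigma(e)=\bigvee_{G\in\G(e)}\hat\sigma(G)$.
\end{lem}
\begin{proof}
A map from the vertices of $\Gamma[G_1,\dots,G_n]$ to $D$ is the same thing as a map on the vertices of $\Gamma$ together with maps on the $G_i$ that agree with it on the terminals. The statement follows by induction on $e$, using distributivity.
\end{proof}

A \emph{homomorphism} $h\colon H\to G$ sends vertices to vertices and edges to edges. It preserves labels, sources, targets, and the terminals if there are any. We write $\mu_h(\varepsilon)$ for the number of preimages of an edge $\varepsilon$ of $G$. A graph is \emph{simple} if no two edges have the same label, source and target.

\begin{defi}[Kinds of homomorphisms]
A homomorphism $h\colon H\to G$ is of kind
\begin{itemize}
\item $\kiso$ if it is an isomorphism;
\item $\ksim$ if $G$ is simple and $h$ is bijective on vertices and surjective on edges;
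\item $\kbij$, $\kinj$ or $\ksur$ if it is respectively bijective, injective or surjective on edges.
\end{itemize}
For a set $L$ of graphs and a kind $\kappa$, the set $L^\kappa$ consists of the graphs that receive a homomorphism of kind $\kappa$ from some member of $L$.
\end{defi}

Thus $L^{\kiso}=L$, and $L^{\ksim}$ is obtained from $L$ by deleting repeated edges. The graphs in~\cite{BP17} are simple, and the set associated there with $e$ is our $\G(e)^{\ksim}$.

The following characterisation extends to transitive closure the criteria known for conjunctive queries~\cite{Green11,KRS14}.

\begin{thm}\label{thm:char}
For all expressions $e$ and $f$,
\begin{align*}
 \Com\models e\le f &\iff \G(e)\subseteq\G(f)^{\kbij},\\
 \Int\models e\le f &\iff \G(e)\subseteq\G(f)^{\kinj},\\
 \Con\models e\le f &\iff \G(e)\subseteq\G(f)^{\ksur}.
\end{align*}
\end{thm}
\begin{proof}
Let $h\colon H\to G$. A map $\varphi$ contributes a product $\prod_\varepsilon x_\varepsilon$ to $\hat\sigma(G)$, and $\varphi\circ h$ contributes $\prod_\varepsilon x_\varepsilon^{\mu_h(\varepsilon)}$ to $\hat\sigma(H)$. The first product is below the second in each of the three cases. With Lemma~\ref{lem:value}, this gives the implications from right to left.

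Conversely, let $G\in\G(e)$ have edge set $E$. Take for $D$ the vertex set of $G$, and for $Q$ the powerset of the monoid $\N^E$. Let $\sigma(a)(u,v)$ be the set of unit vectors of the $a$-edges from $u$ to $v$. Then
\[
 \hat\sigma(f)(\iota,o)=\{\mu_h : H\in\G(f),\ h\colon H\to G\},
\]
and similarly for $e$. The all-ones vector belongs to $\hat\sigma(e)(\iota,o)$. If $\Com\models e\le f$, it belongs to $\hat\sigma(f)(\iota,o)$, which gives a homomorphism of kind $\kbij$.

For $\Int$, use the integral quantale of upward closed subsets of $\N^E$, and close the entries of $\sigma$ upwards. We obtain some $\mu_h$ below the all-ones vector. For $\Con$, use the powerset of the monoid $(\mathcal P(E),\cup)$, which is contractive, with singletons in place of unit vectors. We obtain some $h$ whose image contains all of $E$.
\end{proof}

Graphs of expressions can have vertices of large degree, but only because many separate branches meet there.

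\begin{lem}\label{lem:shape}
From an expression $e$ one can compute $t,\Delta\ge1$ such that every $G\in\G(e)$ has these properties:
\begin{enumerate}
\item its treewidth is at most $t$;
\item for every vertex $v$ and every component $A$ of $G-v$, at most $\Delta$ edges join $v$ and $A$.
\end{enumerate}
The graphs in $\G(e)^{\ksim}$ have the same properties.
\end{lem}
\begin{proof}
Let $t\ge2$ be such that the operations of $e$ have at most $t+1$ vertices. By induction, $G$ has a tree decomposition of width at most $t$ with both terminals in one bag. For $\Gamma[G_1,\dots,G_n]$, join these bags of the $G_i$ to a new bag holding the images of the vertices of $\Gamma$. An iteration is a repeated composition.

For the second property, consider a derivation tree of $G$. Its leaves are variables and constants, and its other nodes are operations and iterations. Its height is at most that of $e$. The graph at each node maps to $G$, and this map identifies no two vertices except possibly the two terminals. The images of the other vertices, called \emph{inner}, meet only edges that come from that node.

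Call a node \emph{active} if its graph contributes an edge between $v$ and $A$. We claim that an iteration $G_1\cdot\ldots\cdot G_n$ has at most four active children. Let $G_i$ be active.
\begin{itemize}
\item If $v$ is inner in $G_i$, then no other child has an edge at $v$.
\item If both terminals of $G_i$ map to $v$, then the inner vertices of $G_i$ form a union of components of $G-v$. One of these is $A$, so no other child is active.
\item Otherwise exactly one terminal of $G_i$ maps to $v$. Consider the $n+1$ junctions of the composition, including its two ends. The junctions that coincide with a given vertex of the composition form an interval, and at most two vertices of the composition map to $v$. Hence at most four children are of this sort.
\end{itemize}
The number of active leaves is therefore at most $w^d$, where $d$ is the height of $e$ and $w$ is the maximum of $4$ and the arities in $e$. Deleting edges parallel to others preserves both properties.
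\end{proof}

\section{Cutting graphs along edges}\label{sec:cuts}

A \emph{pattern} is a graph $S$, pointed or not, whose edges are labelled by expressions. It denotes the set $\G(S)$ of all graphs $S[\theta]$ such that $\theta(\varepsilon)\in\G(g)$ whenever $\varepsilon$ is labelled by $g$. Its \emph{size} is its number of vertices and edges.

\subsection{Small cuts have small patterns}

A set $U$ of vertices divides a graph into two \emph{sides}, $U$ and its complement. An edge is \emph{crossing} if its ends are on different sides. The next lemma is the only place where star-connectedness is used.

\begin{lem}\label{lem:skeleton}
From a star-connected expression $e$ and a number $k$ one can compute a number $N$ with the following property. Let $H\in\G(e)$ be divided into two sides, with at most $k$ crossing edges. Then $H=S[\theta]$ for some $\theta$ and some pointed pattern $S$ such that:
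\begin{enumerate}
\item $S$ has size at most $N$ and is labelled by subexpressions of $e$;
\item $\theta(\varepsilon)\in\G(g)$ for each edge $\varepsilon$ labelled by $g$, and $\G(S)\subseteq\G(e)$;
\item each edge $\varepsilon$ is labelled by a variable, or all vertices of $\theta(\varepsilon)$ are on the same side.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $e$. For a variable, $S$ is a single edge. For a sum, use the summand that produces $H$. If $H=\Gamma[H_1,\dots,H_n]$, each $H_i$ inherits a division with at most $k$ crossing edges. Take patterns $S_i$ for them, and let $S=\Gamma[S_1,\dots,S_n]$.

Let $e=f^+$ and $H=H_1\cdot\ldots\cdot H_n$. At most $k$ factors contain a crossing edge, and we take patterns for these by induction. The other factors form at most $k+1$ maximal blocks of consecutive factors. Each block belongs to $\G(f^+)$, is connected, and has no crossing edge. It therefore lies on one side, and we represent it by a single edge labelled $f^+$. Let $S$ be the composition of these patterns and edges, in order. Then $\G(S)\subseteq\G(f^+)$, because $\G(f^+)$ contains $\G(f)$ and is closed under composition. If $N'$ is the bound for $f$, the size of $S$ is at most $kN'+3(k+1)$.
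\end{proof}

\subsection{Fragments and contexts}

From now until the end of Section~\ref{sec:compare}, the kind $\kappa$ is one of $\kiso$, $\ksim$, $\kbij$ and $\kinj$. We also dispense with terminals. Add two fresh letters to $X$, and mark the input and the output of a graph by loops carrying these letters. Let $\K(e)$ be the set of unpointed graphs obtained in this way from $\G(e)$. Homomorphisms of each kind between pointed graphs correspond to those between the marked graphs. Lemma~\ref{lem:shape} applies to $\K(e)$, and so does Lemma~\ref{lem:skeleton} once the two loops are added to $S$.

\begin{defi}[Fragment, context]
A \emph{socket} is a loop labelled by a positive integer. A \emph{$k$-fragment} is a non-empty graph with exactly one socket labelled $j$ for each $j\in\{1,\dots,k\}$, and whose other edges are labelled in $X$.

A \emph{$k$-context} is a graph $C$ labelled in $X$, together with a vertex $w_j$, a letter $a_j$ and a direction for each $j\in\{1,\dots,k\}$. The graph $C[F]$ is obtained from the disjoint union of $C$ and $F$ by replacing each socket $j$, say at $u$, with an $a_j$-edge between $u$ and $w_j$ in the prescribed direction. This edge is the $j$th \emph{link}.
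\end{defi}

We allow the empty graph as a $0$-context. Two $k$-fragments are \emph{$L$-equivalent} if, for every $k$-context $C$, the set $L$ contains both $C[F]$ and $C[F']$ or neither.

\begin{prop}\label{prop:index}
From a star-connected expression $e$ and a number $k$ one can compute a finite set $\mathcal S$ of unpointed patterns with the following property. Two $k$-fragments $F$ and $F'$ are $\K(e)^\kappa$-equivalent whenever
\begin{enumerate}
\item $F\in\G(S)^\kappa\iff F'\in\G(S)^\kappa$ for every $S\in\mathcal S$, and
\item the same pairs of sockets share a vertex in $F$ and in $F'$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $\Delta$ from Lemma~\ref{lem:shape}, and let $N$ be the bound of Lemma~\ref{lem:skeleton} for $k\Delta$ crossing edges. Let $\mathcal S$ consist of all patterns of size at most $N+2$ whose labels are subexpressions of $e$, the two marks, or the numbers $1,\dots,k$. The numbers are treated as additional variables.

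Suppose that $C[F]\in\K(e)^\kappa$, and let $h\colon H\to C[F]$ be of kind $\kappa$ with $H\in\K(e)$. Let $U$ be the set of vertices that $h$ sends into $F$. The crossing edges of $H$ are the preimages of the links. A link has at most one preimage unless $\kappa=\ksim$. In that case its preimages join the same two distinct vertices, so there are at most $\Delta$ of them. Hence Lemma~\ref{lem:skeleton} applies, and we write $H=S[\theta]$.

Each vertex of $S$ inherits a side from its image in $H$. The crossing edges of $S$ are labelled by variables, and they are exactly the crossing edges of $H$. Let $S_1$ be the part of $S$ on the side of $U$. For each crossing edge, add to $S_1$ a socket at the end of that edge that lies in $S_1$, labelled by the number of the link to which the edge is sent. Then $S_1\in\mathcal S$. The map $h$ induces a homomorphism of kind $\kappa$ from $S_1[\theta]$ to $F$, where sockets are left unchanged by the substitution.

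So $F\in\G(S_1)^\kappa$, and therefore $F'\in\G(S_1)^\kappa$. Choose $\theta'$ and a homomorphism $h'\colon S_1[\theta']\to F'$ of kind $\kappa$. Let $H'$ be obtained from $S$ by using $\theta'$ on the side of $U$, and $\theta$ elsewhere. Then $H'\in\G(S)\subseteq\K(e)$.

Define $g\colon H'\to C[F']$ as $h'$ on the side of $U$ and as $h$ on the other side, and send each crossing edge to the link with the same number as before. This is a homomorphism, because $h'$ sends a socket $j$ to the socket $j$ of $F'$. It inherits from $h$ and $h'$ the required injectivity or surjectivity on vertices and on edges.

When $\kappa=\ksim$, we must also check that $C[F']$ is simple. The graphs $C$ and $F'$ are simple. By the second hypothesis, two links repeat each other in $C[F']$ only if they do so in $C[F]$, which is simple. So $g$ is of kind $\kappa$ in all cases, and $C[F']\in\K(e)^\kappa$. The converse is symmetric.
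\end{proof}

\section{Counting branches}\label{sec:count}

We use two classical results. First, the semilinear subsets of $\N^r$ are effectively the sets definable in Presburger arithmetic, whose theory is decidable~\cite{GS66}. Second, Parikh's theorem has the following extension to graphs.

\begin{thm}[Courcelle~\cite{Cou95,CE12}]\label{thm:courcelle}
Let $L$ be a set of graphs given by a hyperedge replacement grammar. Let $\psi(Z_1,\dots,Z_r)$ be a monadic second-order formula, whose variables range over sets of vertices and edges. Then the set
\[
 \{(|Z_1|,\dots,|Z_r|) : H\in L,\ H\models\psi(Z_1,\dots,Z_r)\}
\]
is semilinear and can be computed.
\end{thm}

For every pattern $S$, the set $\G(S)$ is given by such a grammar. The nonterminals are the subexpressions of the labels of $S$, and the rules are the clauses defining $\G$. Rules that merge their sources, such as the rule for $1$, are permitted in the formulation of~\cite{BC87} and can be eliminated in the usual way.

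A \emph{rooted} graph has one distinguished vertex. We write $P\oplus P'$ for the disjoint union of two rooted graphs with their roots merged, and $mP$ for the sum of $m$ copies of $P$. A rooted graph is, in a unique way, the sum of its \emph{branches}. A branch is either a loop at the root, or a component of the graph without its root, together with the root and the edges joining the two.

\begin{prop}\label{prop:bouquet}
Let $S$ be an unpointed pattern, and let $P_0,\dots,P_n$ be rooted graphs. For $m\in\N^n$, let $B(m)=P_0\oplus m_1P_1\oplus\dots\oplus m_nP_n$. The set of those $m$ for which $B(m)$, with its root forgotten, belongs to $\G(S)^\kappa$ is semilinear and can be computed.
\end{prop}
\begin{proof}
Let $b$ bound the number of edges of each $P_i$. Let $\mathcal B$ be the finite set of branches with at most $b$ edges, over the labels of the $P_i$. If all branches of $P$ are in $\mathcal B$, we write $[P]\in\N^{\mathcal B}$ for the vector that counts them. This vector determines $P$.

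\emph{Kinds $\kiso$ and $\ksim$.} Let $Z$ be the set of vectors $[P]$, where $P$ is a member of $\G(S)^\kappa$ with a choice of root and with all its branches in $\mathcal B$. This set is effectively semilinear by Theorem~\ref{thm:courcelle}. The formula chooses a root and, if $\kappa=\ksim$, one edge from each class of repeated edges. It checks that all branches are in $\mathcal B$. For each $\beta\in\mathcal B$, it says that $Z_\beta$ consists of one element from each branch isomorphic to $\beta$, other than the root. Now $B(m)\in\G(S)^\kappa$ if and only if $[P_0]+\sum_i m_i[P_i]\in Z$.

\emph{Kinds $\kbij$ and $\kinj$.} For a set $R$ of vertices of a graph $H$, form $H/R$ by merging $R$ into a root and deleting all other isolated vertices. If $R$ is empty, the root is a new vertex. Let $Z$ be the set of vectors $[H/R]$, where $H\in\G(S)$ and all branches of $H/R$ are in $\mathcal B$. As before, $Z$ is effectively semilinear. The formula now chooses the set $R$, and the branches are given by the edges inside $R$ and the components of $H-R$.

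Let $Y_i$ be the set of vectors $[P]$ such that $P$ has no isolated vertex besides its root, and has a root-preserving homomorphism of kind $\kappa$ to $P_i$. Such a graph has at most $b$ edges, so $Y_i$ is finite and computable. Write $mY$ for the set of sums of $m$ elements of $Y$. We claim that
\begin{equation}\label{eq:bouquet}
 B(m)\in\G(S)^\kappa\iff Z\cap(Y_0+m_1Y_1+\dots+m_nY_n)\neq\emptyset .
\end{equation}
Let $h\colon H\to B(m)$ be of kind $\kappa$, with $H\in\G(S)$, and let $R$ be the preimage of the root. Then $h$ induces a homomorphism of kind $\kappa$ from $H/R$ to $B(m)$ that sends only the root to the root. It therefore sends each branch into a single copy of some $P_i$. As $h$ is injective on edges, that branch belongs to $\mathcal B$. The branches sent to a given copy of $P_i$ are counted by a vector of $Y_i$. This gives a vector in the intersection.

Conversely, a vector in the intersection gives $H$ and $R$, and a way of grouping the branches of $H/R$ with one group for each copy. Each group has a homomorphism of kind $\kappa$ to its copy. Together these give a homomorphism $H/R\to B(m)$ of kind $\kappa$. It yields one from $H$, by sending the deleted vertices to the root.

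The right-hand side of~\eqref{eq:bouquet} is a Presburger condition on $m$. It asks for $y_0\in Y_0$ and for numbers $n_{i,y}$ with $\sum_{y\in Y_i}n_{i,y}=m_i$ and $y_0+\sum_{i,y}n_{i,y}\,y\in Z$.
\end{proof}

The proposition makes no assumption on the labels of $S$. The case $n=0$ gives the following.

\begin{cor}\label{cor:member}
Given a pattern $S$ and a non-empty graph $G$, one can decide whether $G\in\G(S)^\kappa$. In particular, membership in $\G(e)^\kappa$ is decidable for every expression $e$.
\end{cor}

\section{Comparing expressions}\label{sec:compare}

Fix star-connected expressions $e$ and $f$. Let $L_2=\K(f)^\kappa$. Let $L_1=\K(e)^{\ksim}$ if $\kappa=\ksim$, and $L_1=\K(e)$ otherwise. We show how to decide whether $L_1\subseteq L_2$.

Take $t$ and $\Delta$ from Lemma~\ref{lem:shape} for $e$, and put $k=t\Delta$. In this section, a \emph{fragment} is a $j$-fragment for some $j\le k$. Two fragments are \emph{equivalent} if they are both $L_1$-equivalent and $L_2$-equivalent.

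The \emph{type} of a $j$-fragment records the number $j$, the pairs of sockets that share a vertex, and the outcomes of the membership tests that Proposition~\ref{prop:index} provides for $L_1$ and for $L_2$. There are finitely many types. Types are computable by Corollary~\ref{cor:member}, and fragments of the same type are equivalent.

\subsection{Assembling fragments}

\begin{defi}[Assembly]
A fragment is \emph{assembled} from a set $\R$ of fragments if it can be obtained as follows.
\begin{enumerate}
\item Take a new vertex $v$ and any number of disjoint copies of members of $\R$.
\item Replace some of the sockets by edges to or from $v$, labelled in $X$.
\item Add loops at $v$, which may be sockets or be labelled in $X$.
\item Renumber the sockets, of which there must now be at most $k$.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:step}
Given a finite set $\R$ and a type $\tau$, one can decide whether some fragment of type $\tau$ can be assembled from $\R$, and find one if so.
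\end{lem}
\begin{proof}
At most $k$ of the copies keep a socket. These copies, their edges to $v$, and $v$ with its own sockets form a graph $P_0$ rooted at $v$. There are finitely many possibilities for $P_0$.

Every other copy forms a rooted graph together with $v$ and the edges between them, and so does every loop at $v$ labelled in $X$. These rooted graphs come from a finite list $P_1,\dots,P_n$. The assembled fragments are thus exactly the graphs $P_0\oplus m_1P_1\oplus\dots\oplus m_nP_n$.

Fix $P_0$. It determines the number of sockets and which of them share a vertex. By Proposition~\ref{prop:bouquet}, each membership test in the type is a computable Presburger condition on $m$. So is their Boolean combination that describes $\tau$.
\end{proof}

\subsection{The algorithm}

Start from $\R=\emptyset$. As long as some fragment assembled from $\R$ has a type that does not occur in $\R$, add one such fragment to $\R$. Each step is effective by Lemma~\ref{lem:step}. The process stops because there are finitely many types. Let $\R$ now denote the final set.

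\begin{lem}\label{lem:complete}
Every graph in $L_1$ is equivalent to a $0$-fragment in $\R$.
\end{lem}
\begin{proof}
Let $G\in L_1$. Since $G$ has treewidth at most $t$, it has an elimination forest of width at most $t$. This is a rooted forest on the vertices of $G$ with the following properties, where $D_v$ is the set of descendants of $v$, including $v$.
\begin{itemize}
\item The sets $D_r$, for $r$ a root, are the components of $G$.
\item The sets $D_w$, for $w$ a child of $v$, are the components of the subgraph induced by $D_v\setminus\{v\}$.
\item Each $D_v$ has at most $t$ neighbours outside itself.
\end{itemize}
To obtain it, take an elimination ordering of width at most $t$, and let $D_v$ be the component of $v$ among the vertices eliminated no later than $v$.

If $u$ is a neighbour of $D_v$ outside $D_v$, then $D_v$ lies in one component of $G-u$. So at most $\Delta$ edges join $u$ and $D_v$, and at most $k$ edges leave $D_v$. Turn the forest into a tree by making all roots but one children of the remaining root. This preserves the bound $k$.

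Let $F_v$ be the subgraph induced by $D_v$, with one socket for each edge that leaves $D_v$. It is a fragment, and it is assembled from the fragments $F_w$ of the children of $v$. We show, from the leaves upwards, that $F_v$ is equivalent to a member of $\R$.

Replacing one $F_w$ by an equivalent fragment in the assembly does not change the equivalence class of the result. Indeed, for any context $C$ of $F_v$, the part of $C[F_v]$ outside $D_w$ is a context for $F_w$. By the induction hypothesis we can replace the $F_w$, one at a time, by members of $\R$. So $F_v$ is equivalent to a fragment assembled from $\R$. The type of that fragment occurs in $\R$, since the process has stopped.

At the root of the tree, $F_v$ is $G$ itself.
\end{proof}

Using the empty context, equivalent $0$-fragments agree on membership in $L_1$ and in $L_2$. Hence $L_1\subseteq L_2$ if and only if no $0$-fragment in $\R$ belongs to $L_1\setminus L_2$. This last condition is decidable by Corollary~\ref{cor:member}. With Theorem~\ref{thm:char}, we obtain our main result.

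\begin{thm}\label{thm:main}
Each of the following is decidable, given star-connected expressions $e$ and $f$:
\[
 \G(e)\subseteq\G(f),\qquad
 \G(e)^{\ksim}\subseteq\G(f)^{\ksim},\qquad
 \Com\models e\le f,\qquad
 \Int\models e\le f .
\]
\end{thm}

The Kleene theorem of~\cite{BP17} translates effectively, in both directions, between Petri automata and expressions that define the same set of simple graphs. The automata in question are labelled by variables, their converses, $1$ and $\top$. An automaton without the label $\top$ yields an expression without $\top$.

\begin{cor}\label{cor:petri}
Inclusion and equality of the sets of graphs defined by Petri automata are decidable for automata that do not use the label $\top$.
\end{cor}

\section{Undecidability}\label{sec:undec}

The reductions in this section turn automata into expressions. Suppose that each transition of a finite automaton is assigned an expression. By Kleene's theorem one can compute an expression whose graphs are those of the compositions along the non-empty accepting runs. Apart from the assigned expressions, it uses only $0$, $+$, $\cdot$ and ${}^+$. We write $g^{[n]}$ for the intersection of $n$ copies of $g$. It is omitted from a larger intersection when $n=0$.

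The first two reductions start from Krob's theorem on min-plus automata.

\begin{thm}[Krob~\cite{Krob94}, see also~\cite{ABK22}]\label{thm:krob}
The following problem is $\Pi^0_1$-complete. We are given finite automata $\mathcal A$ and $\mathcal A'$ over an alphabet $\Sigma$, whose transitions carry weights in $\{0,\dots,M\}$. We ask whether, for every non-empty accepting run of $\mathcal A$, there is an accepting run of $\mathcal A'$ on the same word whose total weight is no greater.
\end{thm}

\subsection{Iterating the full relation}

\begin{thm}\label{thm:top}
For arbitrary expressions, the four problems of Theorem~\ref{thm:main} are $\Pi^0_1$-complete. Hardness holds with the operations $\cdot$, $\cap$ and $\top$ only. It also holds for validity in any class of quantales that has a member with an element $x$ satisfying $1_Q>x>x^2>\cdots$.
\end{thm}
\begin{proof}
For the upper bounds, enumerate the graphs of $e$ and apply Corollary~\ref{cor:member} and Theorem~\ref{thm:char}.

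For hardness, take an instance of Theorem~\ref{thm:krob} and a fresh variable $c$. Let $d(a,n)=a\cap(\top\cdot c\cdot\top)^{[n]}$. Its graph is an $a$-edge from input to output, together with $n$ detached $c$-edges. Build $e$ from $\mathcal A$ by assigning $d(a,n)$ to a transition with letter $a$ and weight $n$. Build $f$ from $\mathcal A'$ by assigning $d(a,n)+\dots+d(a,n+M)$ to such a transition.

Let $G_{w,n}$ be a path labelled $w$ together with $n$ detached $c$-edges. Then $\G(e)$ consists of the graphs $G_{w,\alpha}$, where $\alpha$ is the weight of an accepting run of $\mathcal A$ on $w$. The set $\G(f)$ consists of the graphs $G_{w,n}$ with $\beta\le n\le\beta+M|w|$, where $\beta$ is the weight of an accepting run of $\mathcal A'$ on $w$. All these graphs are simple.

Suppose the instance is positive. For each $w$ and $\alpha$ there is some $\beta\le\alpha$, and $\alpha\le M|w|$. So $\G(e)\subseteq\G(f)$, and $e\le f$ holds in every quantale.

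Suppose it is negative. Then $\mathcal A$ has an accepting run of weight $\alpha$ on some word $w$, on which all accepting runs of $\mathcal A'$ are heavier. Let $Q$ and $x$ be as in the statement, and let $D=\{0,\dots,|w|\}$. Put $\sigma(a)(i-1,i)=1_Q$ if $a$ is the $i$th letter of $w$, and $\sigma(c)(0,0)=x$. Let all other entries be the least element. The entry of $\hat\sigma(G_{w',n})$ at $(0,|w|)$ is $x^n$ if $w'=w$, and is the least element otherwise. At this entry, $\hat\sigma(e)\ge x^\alpha$ and $\hat\sigma(f)\le x^{\alpha+1}$. So $e\le f$ fails in $Q$.

The integral quantale $\Trop$ has such an element $x$. Hence all four statements fail on negative instances.
\end{proof}

\begin{cor}
Equality of the sets of graphs defined by two Petri automata is $\Pi^0_1$-complete.
\end{cor}

\begin{rem}
Connectivity is the exact condition on operations. Isolated vertices other than the terminals have no effect in~\eqref{eq:sem}, so we may delete them. Suppose that $\Gamma$ is then still disconnected. If its terminals lie in different components, then $\Gamma(1,\dots,1)$ can replace $\top$ above. Otherwise some edge lies in a component without terminals. Substitute $c$ for that edge and $1$ for the others, and let $d(a,n)$ be the composition of $a$ with $n$ copies of the result. In both cases $G_{w,n}$ becomes a path together with $n$ copies of a fixed graph that has a single edge, labelled $c$. The proof is unchanged. So an operation can be allowed under ${}^+$, keeping the theories of $\Com$ and $\Int$ decidable, if and only if it is connected in this sense.
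\end{rem}

\subsection{Contraction without weakening}

With contraction, many parts of a graph of $f$ may pass through the same edge. Edge cuts then no longer bound the flow of information, and $\top$ is not needed.

\begin{thm}\label{thm:con}
Whether $\Con\models e\le f$ is $\Pi^0_1$-complete, already for expressions without $\top$.
\end{thm}
\begin{proof}
The counter-models in the proof of Theorem~\ref{thm:char} use finite sets and finite quantales. This gives the upper bound.

Take an instance of Theorem~\ref{thm:krob} and a fresh variable $c$. Let
\[
 z=\Big(1+\sum_{a\in\Sigma}(a+a^\circ)\Big)^+ \qquad\text{and}\qquad g=1\cap(z\cdot c\cdot z).
\]
To a transition with letter $a$ and weight $n$, assign $a\cdot(1\cap c)^{M-n}$ in $\mathcal A$, and $a\cdot(1+g)^{M-n}$ in $\mathcal A'$. Here powers are taken under composition. Let $e$ and $f$ be the resulting expressions.

A run of $\mathcal A$ on $w$ with weight $\alpha$ gives a graph $G$, which is a path labelled $w$ carrying $M|w|-\alpha$ loops labelled $c$. A run of $\mathcal A'$ on $w'$ with weight $\beta$ gives graphs $H$ made of a path labelled $w'$ and at most $M|w'|-\beta$ cycles attached to it. Each cycle has exactly one $c$-edge.

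A homomorphism $H\to G$ must send the path of $H$ onto that of $G$, so $w'=w$. If it is surjective on edges, then counting $c$-edges gives $\beta\le\alpha$.

Conversely, suppose that $w'=w$ and $\beta\le\alpha$. Choose $H$ with one cycle for each loop of $G$. Let this cycle follow the path to its loop, take the loop, and come back. This gives a homomorphism of kind $\ksur$. So $\G(e)\subseteq\G(f)^{\ksur}$ if and only if the instance is positive, and Theorem~\ref{thm:char} concludes.
\end{proof}

\subsection{Tropical weights}

Law~\eqref{eq:convex} holds in $\Trop$ because the smaller of two numbers is at most their average. So in the tropical theory an edge has to be used at most once \emph{on average}. This is enough to encode probabilities, although expressions contain no numerical constants.

\begin{thm}\label{thm:trop}
Whether $\Trop\models e\le f$ is undecidable, already for simple expressions.
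\end{thm}
\begin{proof}
Take a probabilistic automaton over $\Sigma$, with initial state $p_0$, a set $F$ of accepting states, and rational stochastic matrices $M_a$. It is undecidable whether every word is accepted with probability at most $1/2$~\cite{Paz71}. Let $N$ be a common denominator of the entries of the $M_a$. For a letter $a$ and states $q,r,p,p'$, put
\[
 \delta^a_{q,r}(p,p')=[p=q]\cdot\big([p'=r]-M_a(q,r)\big)\in[-1,1],
\]
where a bracketed condition is $1$ if it is true and $0$ otherwise. Our variables are the letters of $\Sigma$, two fresh letters $s$ and $y$, and a letter $x_{q,r}$ for each pair of states. Define
\begin{align*}
 u_a&=a\cap\bigcap_{q,r}x_{q,r}^{[N]}, &
 v_{a,p,p'}&=a\cap\bigcap_{q,r}x_{q,r}^{[N+N\delta^a_{q,r}(p,p')]},\\
 u_s&=s\cap y, &
 v_{s,p}&=\begin{cases}s\cap y^{[2]}&\text{if }p\in F,\\ s&\text{otherwise.}\end{cases}
\end{align*}
Let $e$ be a simple expression whose graphs are those of the products $u_{a_1}\cdots u_{a_n}\cdot u_s$, for all words $a_1\dots a_n$. Let $f$ be one whose graphs are those of the products
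\[
 v_{a_1,p_0,p_1}\cdots v_{a_n,p_{n-1},p_n}\cdot v_{s,p_n},
\]
for all words and all sequences $\pi=(p_1,\dots,p_n)$ of states. The graph of each product has vertices $0,\dots,n+1$, and its edges go from $i-1$ to $i$.

Fix a word $w=a_1\dots a_n$. A \emph{slot} is a pair $(i,x)$ such that the variable $x$ occurs in the $i$th factor of the product in $e$. Let $\mathbf u$ be the vector that counts the edges of that product in each slot. Let $\mathbf v_\pi$ be the corresponding vector for the product in $f$ given by $w$ and $\pi$; all its edges lie in slots.

\emph{Claim.} Some probability distribution on the sequences $\pi$ satisfies $\mathbb E[\mathbf v_\pi]\le\mathbf u$ if and only if $w$ is accepted with probability at most $1/2$.

The slot $(i,x_{q,r})$ requires $\mathbb E[\delta^{a_i}_{q,r}(p_{i-1},p_i)]\le0$. Since $\sum_r\delta^{a_i}_{q,r}=0$, these inequalities together amount to the equalities
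\[
 \Pr(p_{i-1}=q,\ p_i=r)=M_{a_i}(q,r)\Pr(p_{i-1}=q).
\]
They hold for the distribution of the runs of the automaton on $w$. They also imply that $\Pr(p_n\in F)$ is the acceptance probability of $w$. The slot $(n+1,y)$ requires $2\Pr(p_n\in F)\le1$, and the other slots require nothing. This proves the claim.

Suppose that all words are accepted with probability at most $1/2$. Consider an interpretation, and a map $\varphi$ that gives finite cost to the product in $e$ for a word $w$. Let $\mathbf z(i,x)=\sigma(x)(\varphi(i-1),\varphi(i))$. This cost is $\langle\mathbf u,\mathbf z\rangle$. By the claim, $\langle\mathbf v_\pi,\mathbf z\rangle\le\langle\mathbf u,\mathbf z\rangle$ for some $\pi$. So $f$ never costs more than $e$, that is, $\Trop\models e\le f$.

Suppose that some word $w$ is accepted with greater probability. By the claim, the convex hull of the $\mathbf v_\pi$ is disjoint from the set of vectors below $\mathbf u$. A separating hyperplane gives $\mathbf z\ge0$ with $\langle\mathbf v_\pi,\mathbf z\rangle>\langle\mathbf u,\mathbf z\rangle$ for all $\pi$. On $D=\{0,\dots,n+1\}$, put $\sigma(x)(i-1,i)=\mathbf z(i,x)$ for each slot, and let all other entries be $\infty$. From $0$ to $n+1$, only the products for the word $w$ have finite cost. So $e$ costs $\langle\mathbf u,\mathbf z\rangle$, while $f$ costs $\min_\pi\langle\mathbf v_\pi,\mathbf z\rangle$, which is more.
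\end{proof}

The vector $\mathbf z$ can be chosen with integer entries, so the theorem also holds for costs in $\N\cup\{\infty\}$. It holds for the Viterbi semiring $([0,1],\max,\times)$ too, since this is isomorphic to $\Trop$.

Table~\ref{tab} collects the results. In a quantale that is both integral and contractive, the product is the meet and any homomorphism may be used. The theory is then that of binary relations.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l|l}
Semantics & Each edge is used & Star-connected & Arbitrary\\\hline
Sets of (simple) graphs & --- & decidable & $\Pi^0_1$-complete\\
All quantales & exactly once & decidable & $\Pi^0_1$-complete\\
Integral quantales & at most once & decidable & $\Pi^0_1$-complete\\
Contractive quantales & at least once & $\Pi^0_1$-complete & $\Pi^0_1$-complete\\
Tropical quantale & at most once on average & undecidable & undecidable\\\hline
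Relations~\cite{BP17,Nak25} & freely & \textsc{ExpSpace} & \textsc{ExpSpace}
\end{tabular}
\caption{Comparing expressions over the signature of Kleene allegories.}\label{tab}
\end{table}

\section{Relationship with earlier work}\label{sec:related}

\subsection{Graph queries}
With arbitrary operations, our expressions are a syntax for the binary regular queries of Reutter, Romero and Vardi~\cite{RRV17}. Further free variables can be marked by loops, as we did for the terminals. Every union of conjunctive two-way regular path queries is star-connected.

The three quantales in the proof of Theorem~\ref{thm:char} are complete versions of the provenance semirings $\mathbb B[X]$, $\mathrm{Sorp}[X]$ and $\mathrm{Why}(X)$~\cite{Green11,DMRT14}. So containment of regular queries with connected recursion is decidable for the first two, and undecidable for the third. Grahne and Thomo~\cite{GT20} noted that tropical containment is undecidable for path queries that carry weights of their own. In Theorem~\ref{thm:trop} only the data are weighted.

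Suppose that a match of a query in a multigraph may not use any edge twice. Then $e$ is contained in $f$ exactly when $\G(e)\subseteq\G(f)^{\kinj}$, since homomorphisms of kind $\kinj$ compose. Theorem~\ref{thm:main} decides this problem. For conjunctive regular path queries, Figueira and Romero~\cite{FR23} proved that the variant in which no \emph{vertex} is repeated is \textsc{PSpace}-complete. The variant for edges is listed as open in~\cite[Table~1]{BFM23}.

\subsection{Regular sets of graphs}
Doumane~\cite{Dou22} and Bozga, Iosif and Zuleger~\cite{BIZ24} give expressions and grammars for the recognisable sets of graphs of treewidth two. Their recursion is restricted so as to exclude sets such as the one in~\eqref{eq:loops}. Theorem~\ref{thm:main} shows that such sets can still be compared, provided the iterated graphs are connected. This condition comes from trace theory~\cite{Och85}, and it also underlies the atomic boxes of~\cite{BP17}. There it ensures recognisability, whereas here it ensures only a finite index across edge cuts.

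Combining finitely many types with Presburger constraints on unordered siblings is a known method for trees~\cite{SSM03} and for series-parallel posets~\cite{Bed15}. Decompositions along small edge cuts appear in the work of Wollan~\cite{Wol15}. The points specific to our setting are Proposition~\ref{prop:index} and the equivalence~\eqref{eq:bouquet}. They let this method work through homomorphisms that merge unboundedly many vertices, and hence apply to weighted validity.

Finally, law~\eqref{eq:exch} has the form of the exchange law of concurrent Kleene algebra, for which Brunet, Pous and Struth~\cite{BPS17} obtained a decision procedure using Petri nets. The two theories differ: the exchange law adds order to a pomset, while~\eqref{eq:exch} merges vertices of a graph. In particular, composition and intersection have different units here.

\end{document}
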